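\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\newtheorem{question}{\bf Question}
\newtheorem{example}{\bf Example}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\li}{\operatorname{li}}
\newcommand{\coRP}{\mathsf{coRP}}
\newcommand{\PosSLP}{\mathrm{PosSLP}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{On zero testing for nested real radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

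\begin{abstract}
We study the problem of deciding whether an arithmetic circuit with real root gates computes zero. We give a randomized polynomial time algorithm for circuits in which odd roots are nested to any depth and even roots are applied to integer constants, with all indices written in binary. No unproved hypothesis is needed. The previous upper bound for this problem was the counting hierarchy. The restriction on even roots is a natural limit, since one square root of a computed value makes the problem as hard as deciding the sign of an arithmetic circuit. We also obtain algorithms for linear relations and minimal polynomials of nested radicals.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

A well-known identity of Ramanujan may be written as
\begin{equation}
\label{eq:ram}
\sqrt[3]{9}\cdot\sqrt[3]{\sqrt[3]{2}-1}=1-\sqrt[3]{2}+\sqrt[3]{4}.
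\end{equation}
Every element of $\ff_{11}$ has exactly one cube root, so both sides also make sense modulo $11$. There the cube roots of $2,4,6,9$ are $7,5,8,4$, and \eqref{eq:ram} becomes the true congruence $4\cdot 8\equiv 1-7+5$. The reason for \eqref{eq:ram} is that $X^3-(\sqrt[3]{2}-1)$ is reducible over $\qq(\sqrt[3]{2},\sqrt[3]{9})$, but the computation modulo $11$ did not need to know this. In this paper we turn such computations into an efficient test for identities between nested radicals. We begin by fixing the class of expressions.

\begin{definition}
\label{def:circuit}
A {\it radical circuit} is a finite sequence of gates with real values $v_1,\dots,v_s$, each given by an instruction of one of the following types.
\begin{itemize}
\item[a)] $v_i$ is an integer constant.
\item[b)] $v_i$ is the positive root $\sqrt[d]{a}$, where $a\ge 1$ is an integer constant and $d\ge 2$ is even.
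\item[c)] $v_i$ is $v_j+v_k$, $v_j-v_k$ or $v_jv_k$, where $j,k<i$.
\item[d)] $v_i$ is the real root $\sqrt[d]{v_j}$, where $j<i$ and $d\ge 3$ is odd.
\end{itemize}
The {\it value} of the circuit is $v_s$. All constants and all indices $d$ are written in binary, and the {\it size} of the circuit is the length of its description.
\end{definition}

Division can be added at no cost, see Remark \ref{rem:division}. Note that a gate may be used many times, and that there is no bound on the depth of nesting. The value of a circuit can have exponentially large degree, and it can be doubly exponentially small without being zero.

Recognizing zero is a basic problem of exact computation with algebraic numbers, see \cite{Yap}. We consider the following form of it.

\begin{question}
\label{ques:main}
For which root operations can one decide in randomized polynomial time whether an expression with nested real roots is zero?
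\end{question}

Without roots, one simply evaluates modulo a random prime \cite{Sch}. This places the problem in $\coRP$, that is, zero is always recognized, and a nonzero value is detected with probability at least $1/2$. For roots which are not nested, Chen and Kao \cite{CK} and Bl\"omer \cite{Bl98} gave randomized tests for restricted circuits and small indices. Balaji, Nosan, Shirmohammadi and Worrell \cite{BNSW} treated arbitrary circuits and indices, still without nesting. Assuming the generalized Riemann hypothesis, they placed that problem in $\mathsf{coNP}$, and its special case of square roots of odd primes in $\coRP$.

Less is known for nested roots. Denesting is studied in \cite{Bl92} and \cite{Lan}, and numerical tests based on separation bounds in \cite{BFMS}. For circuits as above, these methods take at least exponential time in the worst case. The best upper bound known to us comes from the problem $\PosSLP$ of deciding whether a circuit without roots has positive value. Allender, B\"urgisser, Kjeldgaard-Pedersen and Miltersen \cite{ABKM} showed that $\PosSLP$ lies in the counting hierarchy, and a recent preprint of Meiburg \cite[Theorem 23]{Mei} shows that the sign of a circuit with arbitrary real root gates can be found in polynomial time with a $\PosSLP$ oracle. To our knowledge, zero testing was not known to lie in the polynomial hierarchy even for nested cube roots. Our main result is the following.

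\begin{theorem}
\label{thm:main}
The problem of deciding whether a radical circuit has value zero is in $\coRP$.
\end{theorem}

The theorem is unconditional. It matches the best known bound for circuits without any roots, where the problem is equivalent to polynomial identity testing \cite{ABKM}.

Together with an elementary reduction, it answers Question \ref{ques:main} up to the complexity of $\PosSLP$. For a set $S$ of integers $\ge 2$, let $\mathrm{Zero}(S)$ be the zero problem for circuits with gates of types a) and c) and with real roots, of index in $S$, of arbitrary earlier values. Even roots are nonnegative, and their radicands are promised to be nonnegative.

\begin{theorem}
\label{thm:dichotomy}
Let $S$ be a set of integers $\ge 2$.
\begin{itemize}
\item[1)] If all elements of $S$ are odd, then $\mathrm{Zero}(S)$ is in $\coRP$.
\item[2)] Otherwise $\PosSLP$ reduces to $\mathrm{Zero}(S)$ in deterministic polynomial time, using a single root gate.
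\end{itemize}
\end{theorem}

In view of \cite{Mei}, the problem in Case 2) is in fact equivalent to $\PosSLP$. Whether $\PosSLP$ has a randomized polynomial time algorithm remains open; conditional evidence against this is given in \cite{BJ}.

The method can also find identities, and in particular simplify nested radicals.

\begin{theorem}
\label{thm:relations}
Suppose that we are given a radical circuit, $r$ distinct gates with values $y_1,\dots,y_r$, and an integer $h\ge 1$ in unary. Call $c\in\zz^r$ a relation if $\sum c_iy_i=0$. There is a randomized polynomial time algorithm which, with probability at least $1-2^{-h}$, returns a (possibly empty) list of linearly independent relations whose $\zz$-span contains every relation with $\max|c_i|\le 2^h$.
\end{theorem}

For example, one can decide whether a formula of the above kind has a rational value, see Corollary \ref{cor:minpoly}.

As in \cite{BNSW}, we evaluate the circuit modulo a prime ideal of degree one. The argument of \cite{BNSW} uses the minimal polynomials of the radicals and primes at which these split completely. In the nested case the minimal polynomials are not available, as \eqref{eq:ram} illustrates, and completely split primes can be exponentially rare. We use instead primes modulo which roots behave as they do in $\rr$.

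\begin{definition}
\label{def:adm}
Let $b_1,\dots,b_m\ge 2$ and $D\ge 1$ be integers, where $m\ge 0$. An odd prime $p\nmid D$ is {\it admissible} for $(b_1,\dots,b_m;D)$ if
\[
\gcd\Big(\frac{p-1}{2},2D\Big)=1\qquad\text{and}\qquad \leg{b_1}{p}=\dots=\leg{b_m}{p}=1 .
\]
\end{definition}

In Section \ref{sec:firstobs} we show that evaluation modulo an admissible prime respects all algebraic relations between the gates. It then remains to find such primes.

\begin{theorem}
\label{thm:primes}
There is a randomized polynomial time algorithm which, given $b_1,\dots,b_m,D$ in binary and $N\ge 1$ in unary, either returns a prime admissible for $(b_1,\dots,b_m;D)$ or reports failure. It fails with probability at most $2^{-N}$, and it returns no individual prime with probability greater than $2^{-N}$.
\end{theorem}

Under the generalized Riemann hypothesis one could sample from a single arithmetic progression. The difficulty is a possible Siegel zero, which could make admissible primes very sparse. In that event our algorithm identifies the exceptional character and samples values of the associated quadratic form. This relies on the principle, familiar from work of Heath-Brown \cite{HB}, that a Siegel zero allows a sieve to detect primes. The nonexistence of Siegel zeros has recently been announced in \cite{OAI}. It would shorten Section \ref{sec:primes} considerably, but we do not use it.

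\section{Preliminaries}

\subsection{Algorithmic tools}
\label{sec:tools}

Primality can be tested in deterministic polynomial time \cite{AKS}. We allow our algorithms to choose uniformly from any interval of integers. With random bits this is done by rejection sampling, at the cost of an exponentially small probability of reporting failure.

A {\it base} for positive integers $a_1,\dots,a_k$ is a list of pairwise coprime integers $b_1,\dots,b_m\ge 2$, none of them a square, such that every $a_i$ is a product of powers of the $b_j$. A base can be computed in polynomial time: apply factor refinement \cite{BDS}, and then replace squares by their square roots as long as possible. Factor refinement is used for the same purpose in \cite{Bl98} and \cite{BNSW}.

We also need lattice reduction, in the following form \cite[(1.7) and (1.26)]{LLL}.

\begin{proposition}
\label{prop:lll}
Given a basis of a lattice $\Lambda\subseteq\zz^r$ of rank $r$, one can compute in polynomial time a basis $e_1,\dots,e_r$ whose Gram--Schmidt vectors $e_i^*$ satisfy $|e_j|^2\le 2^{i-1}|e_i^*|^2$ for all $j\le i$.
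\end{proposition}

\subsection{Real radicals and exceptional polynomials}

The first lemma is classical, see \cite{Bes} and \cite{Mor}. We recall the short proof.

\begin{lemma}
\label{lem:indep}
Let $\gamma_1,\dots,\gamma_k$ be positive real numbers, each having a rational power with positive integer exponent. If $\gamma_i/\gamma_j\notin\qq$ for all $i\ne j$, then the $\gamma_i$ are linearly independent over $\qq$.
\end{lemma}
\begin{proof}
Let $\gamma>0$, and let $d\ge1$ be minimal with $\gamma^d\in\qq$. A monic factor of $X^d-\gamma^d$ of degree $e$ has constant term of absolute value $\gamma^e$. Hence this polynomial is irreducible over $\qq$, and $\gamma$ has trace zero if $d>1$. Now divide a relation $\sum c_i\gamma_i=0$ by $\gamma_j$ and take the trace from $\qq(\gamma_1,\dots,\gamma_k)$ to $\qq$. This gives $c_j=0$.
\end{proof}

For an odd prime $\ell$, the polynomial $X^\ell$ is the simplest example of an exceptional polynomial, that is, of one which permutes $\ff_p$ for infinitely many $p$ (cf.\ \cite{Fried}). In terms of its monodromy group $AGL_1(\ell)$, the reason is that every element outside the translation subgroup has exactly one fixed point. This applies both to complex conjugation and to Frobenius elements at primes $p\not\equiv 0,1\pmod \ell$. The next lemma matches the two fixed points.

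\begin{lemma}
\label{lem:odd}
Let $F\subset\rr$ be a number field, let $\p$ be a prime of $F$ with residue field $\ff_p$, and let $d\ge 1$ be odd and coprime to $p(p-1)$. Then for every $u\in F$, the real field $F(\sqrt[d]{u})$ has a prime above $\p$ with residue field $\ff_p$.
\end{lemma}
\begin{proof}
By induction we may assume that $d=\ell$ is prime. If $X^\ell-u$ has a root in $F$, then that root is real, so it equals $\sqrt[\ell]{u}$ and there is nothing to prove. Otherwise $u\neq 0$, and $X^\ell-u$ is irreducible over $F$ because $\ell$ is prime. Hence $F(\sqrt[\ell]{u})$ embeds over $F$ into any extension $E$ of the completion $F_\p$ in which $X^\ell-u$ has a root. It suffices to find a finite such $E$ with residue field $\ff_p$.

If $\ell$ does not divide the valuation of $u$, adjoin any root to $F_\p$. The resulting extension has degree at most $\ell$ and ramification index divisible by $\ell$, so it is totally ramified. If $\ell$ divides the valuation of $u$, then $u$ is an $\ell$-th power times a unit. Since $\ell\nmid p(p-1)$, every unit is an $\ell$-th power by Hensel's lemma, and we may take $E=F_\p$.
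\end{proof}

\subsection{Primes in progressions and lattice points}

Let $\pi(y;Q,r)$ be the number of primes $p\le y$ with $p\equiv r\pmod Q$. We use Page's form of the prime number theorem, see \cite[Section 11.3, Corollary 11.20]{MV}.

\begin{proposition}
\label{prop:page}
There is an absolute constant $c>0$ such that, for $Q\ge 3$, $\gcd(r,Q)=1$ and $y\ge 2$ with $Q\le \exp(c\sqrt{\log y})$,
\[
\pi(y;Q,r)=\frac{\li(y)}{\varphi(Q)}-\chi(r)\frac{\li(y^\beta)}{\varphi(Q)}+O\big(y\exp(-c\sqrt{\log y})\big).
\]
The second term occurs only if there is an exceptional character modulo $Q$. In that case $\chi$ is this character, which is real and nonprincipal, and $\beta\in(1/2,1)$ is its exceptional zero. Both depend only on $Q$, and the implied constant is absolute.
\end{proposition}

By quadratic reciprocity, for every nonzero integer $a$ with $4a\mid Q$ there is a real Dirichlet character $\psi_a$ modulo $Q$ such that
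\begin{equation}
\label{eq:qr}
\psi_a(p)=\leg{a}{p}\ \text{ for all primes } p\nmid Q,\qquad \psi_a(-1)=\operatorname{sign}(a).
\end{equation}

Finally, we record a standard estimate.

\begin{lemma}
\label{lem:lattice}
Let $\Lambda\subset\rr^2$ be a lattice of covolume $\Delta$ whose nonzero vectors have length at least $\lambda$. A square of side $B$ contains $O(B^2/\Delta+B/\lambda+1)$ points of any translate of $\Lambda$.
\end{lemma}
\begin{proof}
Suppose that there are $k$ such points. If they are collinear, then $k\le\sqrt2B/\lambda+1$. If not, they triangulate their convex hull into at least $k-2$ triangles, each of area at least $\Delta/2$.
\end{proof}

\section{First observations on radical circuits}
\label{sec:firstobs}

Fix a radical circuit of size $n$ with values $v_1,\dots,v_s$. Then $s\le n$, and the product of the absolute values of all nonzero constants and all indices is at most $2^n$. Let $D$ be the product of the indices of all gates of types b) and d), and let $b_1,\dots,b_m$ be a base for the radicands of the gates of type b). We call a prime {\it admissible for the circuit} if it is admissible for $(b_1,\dots,b_m;D)$. Put $K=\qq(v_1,\dots,v_s)\subset\rr$. The $v_i$ lie in the ring of integers $\mathcal{O}_K$, and $[K:\qq]\le D\le 2^n$.

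\begin{lemma}
\label{lem:norm}
Let $g\ge 0$, and let $y=\sum c_iv_i$ with integers $|c_i|\le 2^g$. If $y\ne0$, then $N_{K/\qq}(y)$ has at most $(g+1)8^n$ prime divisors.
\end{lemma}
\begin{proof}
Put $H_i=2^{n2^{i-1}}$, so that $H_1=2^n$ and $H_{i+1}=H_i^2\ge 2H_i$. By induction on $i$, we have $|\sigma(v_i)|\le H_i$ for every complex embedding $\sigma$ of $K$. Hence
\[
\log_2|N_{K/\qq}(y)|\le 2^n(n+g+n2^n)\le (g+1)8^n .
\]
Since the norm is a nonzero integer, the assertion follows.
\end{proof}

Let $p$ be admissible for the circuit. We define the {\it values modulo $p$}, denoted by $w_1,\dots,w_s\in\ff_p$, as follows. Gates of types a) and c) are evaluated in the obvious way. For a gate $\sqrt[d]{a}$ of type b), the integer $a$ is a nonzero square modulo $p$, and the group of nonzero squares has order coprime to $d$. We let $w_i$ be the unique square with $w_i^d=a$. For a gate $\sqrt[d]{v_j}$ of type d), we have $\gcd(d,p-1)=1$, and we let $w_i$ be the unique element with $w_i^d=w_j$. In both cases the root is obtained by raising to a positive power $e$, where $de\equiv1$ modulo $(p-1)/2$ or modulo $p-1$ respectively. Thus all $w_i$ can be computed in time polynomial in $n$ and $\log p$.

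The following is the algebraic core of the paper.

\begin{proposition}
\label{prop:hom}
For every prime $p$ admissible for the circuit, there is a ring homomorphism $\mathcal{O}_K\to\ff_p$ which maps $v_i$ to $w_i$ for all $i$.
\end{proposition}
\begin{proof}
We first deal with the even roots. Let $\Gamma\subset\rr_{>0}$ be the multiplicative group generated by the values of the gates of type b), and let $F=\qq(\Gamma)$. Let $U$ be the group of squares in $\zz_p^\times$. It contains all $b_j$, and it is the product of $1+p\zz_p$ and a cyclic group of order $(p-1)/2$. Thus raising to the power $D$ is an automorphism of $U$. For $\gamma\in\Gamma$, the number $\gamma^D$ lies in the group generated by the $b_j$. So there is a unique $\iota(\gamma)\in U$ with $\iota(\gamma)^D=\gamma^D$, and $\iota:\Gamma\to U$ is a homomorphism.

We claim that $\iota(\gamma)=\gamma$ for $\gamma\in\Gamma\cap\qq$. It suffices to show that $\gamma\in U$. Write $\gamma^D=\prod_j b_j^{e_j}$. As the $b_j$ are pairwise coprime, each $\gamma_j=b_j^{e_j/D}$ is rational, and $\gamma=\prod_j\gamma_j$. If $e_j/D=e/f$ in lowest terms, then $b_j$ is an $f$-th power, so $f$ is odd. Now $\gamma_j^f=b_j^e\in U$ implies $\gamma_j\in U$. This proves the claim.

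The group $\Gamma/(\Gamma\cap\qq)$ is finite, and by Lemma \ref{lem:indep} a set of coset representatives is a $\qq$-basis of $F$. Extend $\iota$ linearly from this basis to a map $F\to\qq_p$. By the claim, the extension agrees with $\iota$ on all of $\Gamma$. It is therefore multiplicative, and so it is an embedding of fields. It defines a prime $\p$ of $F$ with residue field $\ff_p$, modulo which the value of every gate of type b) is a square.

Next, adjoin to $F$ the values of the gates of type d), in their order in the circuit. At each step the field is real and contains the next radicand, and the index is odd and coprime to $p(p-1)$. By Lemma \ref{lem:odd} we arrive at a prime of $K$ above $\p$ with residue field $\ff_p$. Let $\phi:\mathcal{O}_K\to\ff_p$ be the reduction map. Then $\phi(v_i)=w_i$ by induction on $i$. This is clear for types a) and c), and for types b) and d) it follows from the uniqueness in the definition of $w_i$.
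\end{proof}

\begin{corollary}
\label{cor:transl}
Let $p$ be admissible for the circuit and let $c_1,\dots,c_s\in\zz$. Put $y=\sum c_iv_i$ and $w=\sum c_iw_i$.
\begin{itemize}
\item[a)] If $y=0$, then $w=0$.
\item[b)] If $w=0$, then $p$ divides $N_{K/\qq}(y)$.
\end{itemize}
\end{corollary}
\begin{proof}
The homomorphism of Proposition \ref{prop:hom} maps $y$ to $w$, and its kernel is a prime ideal above $p$.
\end{proof}

\begin{example}
\begin{itemize}
\item[a)] It would not suffice to require that the radicands themselves be squares modulo $p$. Modulo $11$, the square root of $4$ which is again a square is $-2$, so the relation $\sqrt4=2$ would be lost. This is why a base contains no squares.
\item[b)] One cannot drop the conditions on the $b_j$ by passing to $\ff_{p^2}$, where all integers have square roots. For $p>3$ we have $3\mid p^2-1$, so cubing is not bijective on $\ff_{p^2}$, and a cube root gate applied after a square root need not have a value there. For this reason Section \ref{sec:primes} has to produce primes at which all $b_j$ are squares, even if such primes are sparse.
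\end{itemize}
\end{example}

\begin{remark}
\label{rem:division}
Suppose that division gates are allowed, and that no division by zero occurs. Carry a numerator and a nonzero denominator for each gate, using the usual rules for fractions and $\sqrt[d]{y/z}=\sqrt[d]{y}/\sqrt[d]{z}$ for odd $d$. This gives a radical circuit of polynomial size. A quotient vanishes exactly when its numerator does, and the relations between quotients $y_i/z_i$ are those between the numbers $y_i\prod_{j\ne i}z_j$. Hence Theorems \ref{thm:main} and \ref{thm:relations} extend to such circuits. Whether a division by zero occurs can itself be decided by testing the numerators of the divisors in order.
\end{remark}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:dichotomy} and \ref{thm:relations}}
\label{sec:mainproofs}

In this section we use Theorem \ref{thm:primes}, which is proved independently in Section \ref{sec:primes}.

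\begin{proof}[Proof of Theorem \ref{thm:main}]
Given a circuit of size $n$, compute $D$ and a base $b_1,\dots,b_m$, and run the algorithm of Theorem \ref{thm:primes} with $N=3n+2$. Answer ``nonzero'' if it returns a prime $p$ for which $w_s\ne0$. In all other cases answer ``zero''.

If $v_s=0$, the answer is always correct by Corollary \ref{cor:transl}a). If $v_s\ne0$, then by Corollary \ref{cor:transl}b) a wrong answer requires either a failure or a prime dividing $N_{K/\qq}(v_s)$. By Lemma \ref{lem:norm} with $g=0$, this has probability at most $(1+8^n)2^{-N}\le 1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Assertion 1) is contained in Theorem \ref{thm:main}. Assertion 2) is the familiar observation that an even root computes an absolute value. Fix an even $d\in S$. If a circuit without roots computes the integer $y$, then $y>0$ holds if and only if $\sqrt[d]{(y-1)^d}-(y-1)=0$.
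\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relations}]
Put $R=r2^h$ and $g=h+2r$. Call a prime {\it bad} if it divides the norm of some nonzero number $\sum c_iy_i$ with integers $|c_i|\le 2^g$. By Lemma \ref{lem:norm}, there are at most $2^{(g+2)r}(g+1)8^n$ bad primes. So Theorem \ref{thm:primes}, with a value of $N$ polynomial in $n$ and $h$, gives an admissible prime $p$ which is not bad, with probability at least $1-2^{-h}$. Assume that this happens.

Let $\bar y_i$ be the values of the chosen gates modulo $p$, and let
\[
\Lambda=\Big\{c\in\zz^r \;\Big|\; \sum c_i\bar y_i=0\text{ in }\ff_p\Big\}.
\]
By Corollary \ref{cor:transl}, every relation lies in $\Lambda$, and every vector of $\Lambda$ of length at most $2^g$ is a relation. Compute a basis $e_1,\dots,e_r$ of $\Lambda$ as in Proposition \ref{prop:lll}. Let $k$ be the largest index with $|e_k^*|\le R$, or $k=0$ if there is none, and return $e_1,\dots,e_k$.

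For $j\le k$ we have $|e_j|\le 2^rR\le2^g$, so $e_j$ is a relation. Conversely, let $c\ne0$ be a relation with $\max|c_i|\le2^h$, and let $j$ be the largest index such that $e_j$ occurs in the expansion of $c$ in our basis. Then $|e_j^*|\le|c|\le R$, so $j\le k$.
\end{proof}

Call a circuit a {\it formula} if every gate is used at most once as an argument. Thus a formula is an expression written out in the ordinary way. For formulas, no bound on the coefficients has to be supplied.

\begin{corollary}
\label{cor:minpoly}
Suppose that we are given a radical formula, possibly with divisions by nonzero values, and an integer $\delta\ge1$ in unary. One can decide in randomized polynomial time, with error probability at most $1/4$, whether its value $v$ has degree at most $\delta$ over $\qq$, and if so compute the minimal polynomial of $v$.
\end{corollary}
\begin{proof}
We use the absolute multiplicative Weil height $H$, see \cite[Sections 1.5 and 1.6]{BG}. It satisfies $H(y\pm z)\le2H(y)H(z)$, $H(yz^{\pm1})\le H(y)H(z)$ and $H(\sqrt[d]{y})\le H(y)$. For a formula of size $n$ this gives $H(v)\le4^n$. If $v$ has degree at most $\delta$, its minimal polynomial over $\zz$ therefore has Mahler measure at most $4^{n\delta}$, and its coefficients have absolute value at most $2^h$ with $h=(2n+1)\delta$.

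Add gates for the powers of $v$, and apply Theorem \ref{thm:relations} and Remark \ref{rem:division} to $1,v,\dots,v^j$ for $j=1,\dots,\delta$. All answers are correct with probability at least $1-\delta2^{-h}\ge3/4$. In that case, all lists are empty if the degree exceeds $\delta$. Otherwise the first nonempty list occurs for $j=[\qq(v):\qq]$, and it gives the minimal polynomial.
\end{proof}

\section{Construction of admissible primes}
\label{sec:primes}

It remains to prove Theorem \ref{thm:primes}. We describe three kinds of random trial, each of which produces a candidate for an admissible prime. The first works unless there is a Siegel zero very close to $1$ (Section \ref{sec:trial1}). If there is one, a computation with random primes (Section \ref{sec:detect}) supplies the data for either the second (Section \ref{sec:trial2}) or the third (Section \ref{sec:trial3}). Since admissibility can be checked, the algorithm never needs to know which case it is in.

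Let $b_1,\dots,b_m,D,N$ be given. For a sufficiently large absolute constant $\kappa\in\mathbb{N}$, put
\[
Q=2^{2N+\kappa}\cdot24\,D\,b_1\cdots b_m,\qquad L=\lceil\log_2Q\rceil,\qquad x=2^{L^4}.
\]
Then $m+2\le L$, and $L$ is polynomial in the length of the input. All implied constants below are absolute, and $o(1)$ refers to $L\to\infty$. By the choice of $\kappa$, we may assume that $L$ is as large as needed. For $y\ge x$, Proposition \ref{prop:page} applies and gives
\begin{equation}
\label{eq:pnt}
\pi(y;Q,r)=\frac{\li(y)-\chi(r)\li(y^\beta)}{\varphi(Q)}+O(yQ^{-12}),
\end{equation}
where the term with $\chi$ may be absent. If it is present, we also have
\begin{equation}
\label{eq:li}
\frac{y-y^\beta}{\log y}\le\li(y)-\li(y^\beta)\le\frac{y-y^\beta}{\beta\log y}\le2(1-\beta)y .
\end{equation}
We call $Q$ {\it degenerate} if the exceptional character $\chi$ exists, $\chi(-1)=1$ and $1-\beta<L^{-14}$.

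\subsection{The residue class $-1$}
\label{sec:trial1}

Every prime $p\equiv-1\pmod Q$ is admissible. Indeed, $p\nmid D$, we have $(p-1)/2\equiv-1\pmod{2D}$, and $\leg{b_j}{p}=\psi_{b_j}(-1)=1$ by \eqref{eq:qr}.

A {\it trial of the first kind} chooses uniformly an integer in $[1,x]$ congruent to $-1$ modulo $Q$.

\begin{lemma}
\label{lem:trial1}
If $Q$ is not degenerate, a trial of the first kind yields an admissible prime with probability $\gg L^{-14}$.
\end{lemma}
\begin{proof}
Consider the numerator in \eqref{eq:pnt} for $y=x$ and $r=-1$. If $\chi$ does not exist or $\chi(-1)=-1$, it is at least $\li(x)\gg xL^{-4}$. Otherwise $1-\beta\ge L^{-14}$, so $1-x^{\beta-1}\gg L^{-10}$, and the numerator is $\gg xL^{-14}$ by \eqref{eq:li}. In all cases $\pi(x;Q,-1)\gg L^{-14}x/Q$.
\end{proof}

\subsection{Detecting the exceptional character}
\label{sec:detect}

If $Q$ is degenerate, then summing \eqref{eq:pnt} over the classes with $\chi(r)=1$ and using \eqref{eq:li} gives
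\begin{equation}
\label{eq:sparse}
\#\{p\le y\mid\chi(p)=1\}\ll L^{-14}y\qquad(y\ge x).
\end{equation}
So a random prime up to $x$ almost always has $\chi(p)=-1$. We exploit this by linear algebra.

Let $c_1,\dots,c_{m+2}$ be the list $-1,3,b_1,\dots,b_m$, and put $t=3L$. The {\it preparatory step} draws $L^6$ independent uniform integers from $[1,x]$ and keeps the first $t$ of them which are primes not dividing $Q$. If there are fewer, it returns nothing. Otherwise, call these primes $p_1,\dots,p_t$. The step then returns one of the following:
\begin{itemize}
\item[(A)] a product $a=\prod_{j\in I}c_j$, for some $I\subseteq\{1,\dots,m+2\}$, with $\leg{a}{p_i}=-1$ for all $i$;
\item[(B)] a product $r=\prod_{i\in J}p_i$, for some $J\subseteq\{1,\dots,t\}$ of odd size, with $\psi_{c_j}(r)=1$ for all $j$.
\end{itemize}
To see that this is possible, define a matrix $M$ over $\ff_2$ by $\leg{c_j}{p_i}=(-1)^{M_{ij}}$. Either the all-ones vector lies in the column space of $M$, which gives (A), or it has nonzero scalar product with a vector in the left kernel of $M$, which gives (B). Gaussian elimination finds $I$ or $J$.

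\begin{lemma}
\label{lem:detect}
Let $Q$ be degenerate. With probability $1-o(1)$, the preparatory step returns either a number $a$ as in (A) with $\psi_a=\chi$, or a number $r$ as in (B) with $\chi(r)=-1$.
\end{lemma}
\begin{proof}
Each draw is a prime not dividing $Q$ with probability $\gg L^{-4}$, so $t$ such primes are found with probability $1-o(1)$. Conditionally on this, they are independent and uniform among the primes $p\le x$ with $p\nmid Q$. By \eqref{eq:sparse}, the probability that some $p_i$ has $\chi(p_i)=1$ is $O(tL^{-10})=o(1)$. Outside this event, every $r$ as in (B) has $\chi(r)=-1$.

Now let $\psi\ne\chi$ be a real character modulo $Q$. By orthogonality, the sum of $\chi$ over the classes on which $\psi$ takes the value $-1$ is zero. There are at most $\varphi(Q)/2$ such classes. Hence \eqref{eq:pnt} shows that $\psi(p_i)=-1$ has probability at most $1/2+o(1)\le3/5$. There are at most $2^L$ sets $I$. So the probability that some $a$ with $\psi_a\ne\chi$ satisfies (A) is at most $2^L(3/5)^{3L}=o(1)$.
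\end{proof}

\subsection{Other residue classes}
\label{sec:trial2}

Suppose that the preparatory step has returned $r$ as in (B). A {\it trial of the second kind} chooses $z$ uniformly modulo $Q$, and then chooses uniformly an integer in $[1,x]$ congruent to $-rz^2$ modulo $Q$.

\begin{lemma}
\label{lem:trial2}
If $Q$ is degenerate and $\chi(r)=-1$, a trial of the second kind yields an admissible prime with probability $\gg L^{-7}$.
\end{lemma}
\begin{proof}
Call $z$ {\it good} if it is coprime to $Q$ and $-rz^2\not\equiv1\pmod\ell$ for every prime $\ell\ge5$ dividing $Q$. This excludes at most three classes modulo each such $\ell$. There are at most $L$ of these primes, and the $i$-th of them is at least $i+4$. Taking the primes $2$ and $3$ into account, we see that $z$ is good with probability at least
\[
\frac13\prod_{i=1}^L\frac{i+1}{i+4}\gg L^{-3}.
\]

Let $z$ be good, and let $p\equiv-rz^2\pmod Q$ be a prime. Since $\psi_{-1}(r)=\psi_3(r)=1$, we have $r\equiv1\pmod{12}$, and so $p\equiv-1\pmod{12}$. Thus $(p-1)/2$ is coprime to $Q$, as is $p$. Moreover $\leg{b_j}{p}=\psi_{b_j}(-1)\psi_{b_j}(r)=1$. Hence $p$ is admissible. Finally $\chi(-rz^2)=-1$, so by \eqref{eq:pnt} a proportion $\gg1/\log x\gg L^{-4}$ of the integers up to $x$ in this class are prime.
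\end{proof}

\subsection{Values of a quadratic form}
\label{sec:trial3}

In the remaining case $\chi=\psi_a$, and all admissible primes may lie in the sparse set \eqref{eq:sparse}. We then sample from the values of the norm form of $\qq(\sqrt a)$. The prime factors of such a value almost always lie in the same sparse set, so a value without small factors is likely to be prime.

Suppose that the preparatory step has returned $a>0$ as in (A). Then $a$ divides $Q$ and is not a square. Put $B=x^{5L}$. A {\it trial of the third kind} chooses integers $u\in(2B,3B]$ and $v\in(0,B]$ uniformly and independently, and forms
\[
f=a(Qu)^2-(Qv+1)^2 .
\]
Note that $f\equiv-1\pmod Q$, so $f$ is admissible whenever it is prime. Also $1<f\le Y^2$, where $Y=3Q^2B$.

\begin{lemma}
\label{lem:trial3}
If $Q$ is degenerate and $\psi_a=\chi$, then $f$ is prime with probability $\gg L^{-8}$.
\end{lemma}
\begin{proof}
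We first bound from below the probability $P$ that $f$ has no prime factor up to $x$, using Brun's pure sieve. For squarefree $e$, let $g(e)$ be the proportion of pairs $(u,v)$ modulo $e$ with $e\mid f$. This function is multiplicative. For a prime $\ell$ we have
\[
g(\ell)=\begin{cases}0&\text{if }\ell\mid Q,\\ 1/\ell^2&\text{if }\chi(\ell)=-1,\\ (2\ell-1)/\ell^2&\text{if }\chi(\ell)=1.\end{cases}
\]
In particular $g(2)=g(3)=0$ and $g(\ell)\le2/\ell$. For $e\le B$, the probability that $e\mid f$ is $g(e)+O(e/B)$. Put $k=2L+1$, and let $e$ run over squarefree products of primes up to $x$, with $\omega(e)$ denoting the number of factors. As $k$ is odd, the Bonferroni inequality gives
\[
P\ge\sum_{\omega(e)\le k}\mu(e)g(e)-O(x^{2k}/B).
\]
The error term is $O(1/x)$. Completing the sum to all $e$ changes it by at most
\[
2^{-k}\prod_{\ell\le x}(1+2g(\ell))\ll2^{-k}(\log x)^4\ll4^{-L}L^{16},
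\]
by Mertens' theorem. The complete sum is
\[
\prod_{\ell\le x}(1-g(\ell))\ge\prod_{5\le\ell\le x}\Big(1-\frac2\ell\Big)\gg(\log x)^{-2}\gg L^{-8}.
\]
Hence $P\gg L^{-8}$.

If $f$ is composite and has no prime factor up to $x$, then it has a prime factor $\ell\in(x,Y]$. It suffices to show that such a factor exists with probability $O(L^{-9})$. Note that $\ell\nmid Q$.

Suppose first that $\chi(\ell)=-1$. Then $\ell\mid f$ forces $\ell\mid u$ and $\ell\mid Qv+1$. This requires $\ell\le3B$, and then has probability at most $(1/\ell+1/B)^2\le16/\ell^2$. These primes contribute $O(1/x)$ in total.

Suppose next that $\chi(\ell)=1$, say $a\equiv\rho^2\pmod\ell$. Then $\ell\mid f$ means $Qv+1\equiv\pm\rho Qu\pmod\ell$. So $(u,v)$ lies in a fixed translate of one of the two lattices
\[
\{(u',v')\in\zz^2\mid v'\equiv\pm\rho u' \pmod\ell\},
\]
which have covolume $\ell$. For a nonzero vector of either lattice, $au'^2-v'^2$ is a nonzero multiple of $\ell$, so the vector has length at least $\sqrt{\ell/Q}$. By Lemma \ref{lem:lattice}, the number of pairs in our box with $\ell\mid f$ is
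\[
\ll B^2/\ell+B\sqrt{Q/\ell}+1\ll B^2/\ell,
\]
where we used $Q\ell\le QY\le B^2$. By \eqref{eq:sparse} and partial summation, these primes contribute
\[
\ll\sum_{\substack{x<\ell\le Y\\ \chi(\ell)=1}}\frac1\ell\ll L^{-14}\log Y\ll L^{-9}.
\]
This completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:primes}}

One {\it round} of the algorithm proceeds as follows. Carry out $L^{15}$ independent trials of the first kind, and then the preparatory step. If this returns $r$ as in (B), carry out $L^{15}$ trials of the second kind. If it returns a positive $a$ as in (A), carry out $L^{15}$ trials of the third kind. Test all candidates for primality and for the conditions of Definition \ref{def:adm}, and return the first admissible prime, if there is one. All integers involved have $O(L^5)$ bits, so a round takes polynomial time.

If $Q$ is not degenerate, a round succeeds with probability $1-o(1)$ by Lemma \ref{lem:trial1}. If $Q$ is degenerate, the same follows from Lemmas \ref{lem:detect}, \ref{lem:trial2} and \ref{lem:trial3}. Here we use that $\psi_a=\chi$ and $\chi(-1)=1$ imply $a>0$, by \eqref{eq:qr}. For $\kappa$ large enough, a round thus always succeeds with probability at least $1/2$.

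A trial of the first or second kind produces a given integer with probability at most $2Q/x$. For a trial of the third kind this probability is at most $1/B$, since $f$ and $u$ determine $v$. So a round returns a given prime with probability at most $4L^{15}Q/x\le1/Q\le2^{-2N}$.

Now perform $N$ independent rounds and return the first prime found. The probability of failure is at most $2^{-N}$, and a given prime is returned with probability at most $N2^{-2N}\le2^{-N}$. \qed

\begin{question}
Does Theorem \ref{thm:main} remain true if one allows gates which return the real root of $X^3+X=v_j$? Like the cube root, this operation is defined and single-valued on all of $\rr$. However, $X^3+X$ permutes $\ff_p$ for only finitely many $p$, so the argument of Section \ref{sec:firstobs} does not apply. A second case not covered here is that of arbitrarily many inputs $\sqrt{a_i+\sqrt{b_i}}$, with positive integer constants $a_i$ and $b_i$. The reduction in Theorem \ref{thm:dichotomy} does not apply to it either.
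\end{question}

\end{document}
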